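\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mydef}[theorem]{Definition}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\abar}{\overline{\mathfrak{a}}}

\title{Small partitions modulo the Nowhere Centered ideals by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jard\'on Santos proved that the quotient by the Nowhere Centered ideal has a countably infinite partition, and that it can have one of size $\omega_1$ when $\mathfrak{a}>\omega_1$. For its analogues in dimension three or more he found partitions of size $\omega_1$ in ZFC. These results are obtained here from one lemma on ultrafilters and two uses of the pigeonhole principle. No preservation theorem for Hechler forcing, no Aronszajn tree and no computation of suprema in the quotients is needed.
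\end{abstract}

\section{Introduction}

An ideal on a countable set $X$ is a nonempty family $\I\subseteq\mathcal{P}(X)$ which is closed under subsets and finite unions and does not contain $X$. The sets outside $\I$ are called positive, and they represent the nonzero elements of the Boolean algebra $\mathcal{P}(X)/\I$. We write $A\subseteq_\I B$ when $A\setminus B\in\I$, and $A\subseteq^*B$ when the ideal is $fin:=[\omega]^{<\omega}$.

\begin{mydef}
A partition of $\mathcal{P}(X)/\I$ is a maximal family of positive sets whose pairwise intersections lie in $\I$. The least size of an infinite partition is denoted by $\mathfrak{a}(\I)$, and the least size of an uncountable one by $\abar(\I)$.
\end{mydef}

Thus $\mathfrak{a}=\mathfrak{a}(fin)$. The least size of an infinite partition of the free product $\mathcal{P}(\omega)/fin\oplus\mathcal{P}(\omega)/fin$ is called $\mathfrak{a}(2)$. Background on the cardinals $\mathfrak{a}$, $\mathfrak{b}$, $\mathfrak{p}$ and $\mathfrak{t}$ can be found in \cite{blass}, and on finite support iterations in \cite{kunen}.

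The Nowhere Centered ideal $\NC$ on $\omega\times\omega$ and its analogues $\NC^k$ on $\omega^k$ (Definitions \ref{nc} and \ref{nck} below) were introduced by Jard\'on Santos \cite{jardon}. The following statement gathers his main results, which are Corollary 2.7, Theorem 2.8, Corollary 2.9 and Corollary 3.9 of that paper.

\begin{theorem}[Jard\'on Santos]\label{main}
\leavevmode
\begin{enumerate}
\item $\mathfrak{a}(\NC)=\omega$.
\item $\mathfrak{t}=\omega_1$ implies $\abar(\NC)=\omega_1$.
\item Let $V$ be any model of ZFC and let $\kappa>\omega_1$ be regular in $V$. Some ccc extension of $V$ satisfies $\abar(\NC)=\omega_1<\mathfrak{b}=\mathfrak{a}(2)=\mathfrak{a}=\kappa$.
\item $\abar(\NC^k)=\omega_1$ whenever $3\leq k<\omega$.
\end{enumerate}
\end{theorem}

In \cite{jardon} the partitions are built from countable suprema and infima in the quotients. Item 3 then relies on the theorem of Baumgartner and Dordal \cite{bd} that $\mathfrak{t}$ stays small when Hechler forcing is iterated. Item 4 relies on an Aronszajn tree of subsets of $\omega$ and on a long induction about alternating suprema and infima.

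We keep the idea, from Lemma 2.6 and Theorem 2.8 of \cite{jardon}, of making a sequence disjoint by spending one coordinate on finite approximations to a countable union. Testing the resulting sets against ultrafilters gives a single lemma which produces all the partitions. The two harder ingredients are then replaced by counting. For item 3 it is enough to arrange that $2^{\omega_1}$ does not inject into $2^\omega$. For item 4 it is enough that $\omega_1$ does not inject into $\omega+1$.

No result of \cite{jardon} is assumed. Beyond textbook facts we quote only Spinas's inequality $\mathfrak{b}\leq\mathfrak{a}(2)$ (see \cite{spinas}, or \cite{note} for another proof). It is quoted in \cite{jardon} too, and it is needed only to include $\mathfrak{a}(2)$ in item 3.

Section \ref{two} contains the lemma and items 1 to 3. Item 4 is proved in Section \ref{higher}. Throughout, the sections of a set $A\subseteq\omega\times S$ are written
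$$A(n):=\{s\in S\mid (n,s)\in A\},$$
and $\omega^{k+1}$ is identified with $\omega\times\omega^k$.

\section{Partitions modulo the Nowhere Centered ideal}\label{two}

A family of subsets of $\omega$ is \textit{centered} if its finite intersections are infinite, that is, if it is contained in a free ultrafilter. A \textit{pseudointersection} of the family is an infinite $Y$ such that $Y\subseteq^*C$ for each of its members $C$. Every countable centered family has one, and $\mathfrak{p}$ is the least size of a centered family which has none.

\begin{mydef}\label{nc}
A set $A\subseteq\omega\times\omega$ belongs to $\NC$ if there is no infinite $X\subseteq\omega$ for which $\{A(n)\mid n\in X\}$ is centered.
\end{mydef}

For a nonempty set $\Omega$ of ultrafilters on a countable set $S$, put
$$\I(\Omega):=\{A\subseteq\omega\times S\mid \{n\mid A(n)\in\U\}\text{ is finite for all }\U\in\Omega\}.$$
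This is an ideal, since an ultrafilter containing the union of two sets contains one of them. If $\Omega_1$ is the set of free ultrafilters on $\omega$, then Definition \ref{nc} says that $\NC=\I(\Omega_1)$.

\begin{lemma}\label{first}
Take $\gamma\leq\omega_1$ and sets $E_\alpha\subseteq S$, for $\alpha<\gamma$. For $\U\in\Omega$ let $\rho(\U)$ be the least $\alpha$ such that $E_\alpha\in\U$, if there is one. Suppose that each countable subfamily of a member of $\Omega$ is contained in some $\U\in\Omega$ for which $\rho(\U)$ is defined. Then $\mathcal{P}(\omega\times S)/\I(\Omega)$ has a partition of size $|\operatorname{ran}\rho|$.
\end{lemma}

\begin{proof}
Write each $\alpha<\gamma$ as the union of finite sets $F_{\alpha,0}\subseteq F_{\alpha,1}\subseteq\cdots$, and define $A_\alpha$ by
$$A_\alpha(n):=E_\alpha\setminus\bigcup_{\beta\in F_{\alpha,n}}E_\beta .$$
Take $\U\in\Omega$. If $\rho(\U)=\alpha$, then $A_\alpha(n)\in\U$ for all $n$. Otherwise $E_\alpha\notin\U$, or $E_\beta\in\U$ for some $\beta<\alpha$, and in both cases $A_\alpha(n)\notin\U$ for all large $n$. Hence the sets $A_\alpha$, for $\alpha\in\operatorname{ran}\rho$, are positive and their pairwise intersections lie in $\I(\Omega)$.

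If $B$ is positive, some $\U\in\Omega$ contains $B(n)$ for infinitely many $n$. By hypothesis $\U$ can be chosen with $\rho(\U)$ defined. Then $\U$ witnesses that $B\cap A_{\rho(\U)}$ is positive, which proves maximality.
\end{proof}

\begin{corollary}
$\mathfrak{a}(\NC)=\omega$.
\end{corollary}

\begin{proof}
Let $E_n\subseteq\omega$, for $n<\omega$, be disjoint infinite sets and let $E_\omega:=\omega$. Then $\rho$ is defined on all of $\Omega_1$ and its range is $\omega+1$.
\end{proof}

A tower is a centered family with no pseudointersection, so the next result includes item 2 of Theorem \ref{main}.

\begin{theorem}\label{p}
$\mathfrak{p}=\omega_1$ implies $\abar(\NC)=\omega_1$.
\end{theorem}

\begin{proof}
Let $\{C_\alpha\mid\alpha<\omega_1\}$ be centered with no pseudointersection, and put $E_\alpha:=\omega\setminus C_\alpha$. Given a countable centered family, take a pseudointersection $Y$ of it and $\alpha$ such that $Y\cap E_\alpha$ is infinite. A free ultrafilter $\U$ containing $Y\cap E_\alpha$ contains the given family, and $\rho(\U)$ is defined. So Lemma \ref{first} applies. If the given family is $\{C_\beta\mid\beta<\delta\}$, with $\delta<\omega_1$, then $\rho(\U)\geq\delta$. Therefore $|\operatorname{ran}\rho|=\omega_1$.
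\end{proof}

Both of our counting arguments use a classical object, an independent family of functions (see \cite{ek}).

\begin{lemma}\label{independent}
There are functions $f_\alpha:\omega\to\omega$, for $\alpha<\omega_1$, such that
$$\mathcal{C}_h:=\{f_\alpha^{-1}\{h(\alpha)\}\mid\alpha<\omega_1\}$$
is centered for every $h:\omega_1\to\omega$.
\end{lemma}

\begin{proof}
Fix distinct reals $r_\alpha$, list the polynomials with rational coefficients as $\{p_m\mid m<\omega\}$, and put $f_\alpha(m):=\lfloor|p_m(r_\alpha)|\rfloor$. Given $h$ and a finite $F\subseteq\omega_1$, some real polynomial takes the value $h(\alpha)+\frac12$ at $r_\alpha$, for all $\alpha\in F$. Approximating its coefficients by rationals gives infinitely many $m$ such that $f_\alpha(m)=h(\alpha)$ for all $\alpha\in F$.
\end{proof}

The first count gives a known implication which goes back to Rothberger (see \cite{rothberger} and Section 6 of \cite{blass}).

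\begin{lemma}\label{count}
$2^\omega<2^{\omega_1}$ implies $\mathfrak{p}=\omega_1$.
\end{lemma}

\begin{proof}
A pseudointersection $Y$ of $\mathcal{C}_h$ determines $h$, because $h(\alpha)$ is the eventual value of $f_\alpha$ on $Y$. There are more functions $h$ than sets $Y$, so some $\mathcal{C}_h$ has no pseudointersection.
\end{proof}

Thus no witness for $\mathfrak{p}=\omega_1$ has to be followed through an iteration. The usual forcing for $\mathfrak{b}=\mathfrak{a}=\kappa$ will do, once the continuum has cofinality $\omega_1$.

\begin{corollary}\label{model}
For every regular $\kappa>\omega_1$ there is a ccc forcing which forces $\abar(\NC)=\omega_1<\mathfrak{b}=\mathfrak{a}(2)=\mathfrak{a}=\kappa$.
\end{corollary}

\begin{proof}
Take a strong limit cardinal $\lambda>\kappa$ of cofinality $\omega_1$, so that $\lambda^\omega=\lambda$, and add $\lambda$ Cohen reals. Fix disjoint infinite sets $M_n\subseteq\omega$, for $n<\omega$. Now iterate with finite support, adding at each stage $\xi\in[\omega,\kappa)$ a Hechler real and a set $M_\xi$ generic for Solovay's almost disjoint forcing.\footnote{Its conditions are the pairs $(s,F)\in[\omega]^{<\omega}\times[\xi]^{<\omega}$, and $(t,H)\leq(s,F)$ if $t\supseteq s$, $H\supseteq F$ and $(t\setminus s)\cap M_\eta=\emptyset$ for all $\eta\in F$. The set $M_\xi$ is the union of the first coordinates of the generic filter.} By genericity $M_\xi$ is almost disjoint from the earlier $M_\eta$, and it has infinite intersection with every subset of $\omega$ in the current model which is not almost covered by finitely many of them. In particular it is infinite.

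The iterands are $\sigma$-centered and, inductively, of size at most $\lambda$. So the whole forcing is ccc and it forces $2^\omega=\lambda$. In the extension, K\"onig's theorem gives
$$2^{\omega_1}=\lambda^{\omega_1}>\lambda=2^\omega ,$$
and hence $\abar(\NC)=\omega_1$ by Lemma \ref{count} and Theorem \ref{p}.

Since $\kappa$ is regular, any fewer than $\kappa$ reals have all appeared by some stage below $\kappa$. Therefore the Hechler reals give $\mathfrak{b}\geq\kappa$, and the almost disjoint family $\{M_\xi\mid\xi<\kappa\}$ is maximal. A partition of one factor induces a partition of the free product, so $\mathfrak{a}(2)\leq\mathfrak{a}$. With Spinas's inequality we get $\kappa\leq\mathfrak{b}\leq\mathfrak{a}(2)\leq\mathfrak{a}\leq\kappa$.
\end{proof}

No assumption was made on the cardinal arithmetic of the ground model. Item 3 does not prescribe the value of $\mathfrak{c}$, but its conclusion can also be obtained together with $\mathfrak{c}=\kappa$, as in the Hechler model used in \cite{jardon}. Start from $\kappa^\omega=\kappa<2^{\omega_1}$, which holds after adding $\kappa^+$ Cohen subsets of $\omega_1$ to a model of GCH, and run the same iteration without the initial Cohen reals. Then $2^\omega=\kappa<2^{\omega_1}$ in the extension, and the rest of the proof is unchanged.

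\section{Partitions in higher dimensions}\label{higher}

A \textit{box} in $\omega^k$ is a product of $k$ infinite subsets of $\omega$.

\begin{mydef}\label{nck}
Put $fin^1:=fin$, and let $A\subseteq\omega^{k+1}$ belong to $fin^{k+1}$ if $A(n)\in fin^k$ for all but finitely many $n$. For $k\geq2$, a set $A\subseteq\omega^k$ belongs to $\NC^k$ if no box $Q\subseteq\omega^{k-1}$ satisfies $Q\subseteq_{fin^{k-1}}A(n)$ for infinitely many $n$.
\end{mydef}

These families also have the form $\I(\Omega)$. The tensor product of ultrafilters $\U$ on $\omega$ and $\W$ on $\omega^k$ is the ultrafilter
$$\U\otimes\W:=\{A\subseteq\omega^{k+1}\mid\{n\mid A(n)\in\W\}\in\U\}.$$
Define $\Omega_{k+1}:=\{\U\otimes\W\mid\U\in\Omega_1,\ \W\in\Omega_k\}$, so that $\Omega_k$ consists of the products $\U_0\otimes\cdots\otimes\U_{k-1}$ of free ultrafilters. The next lemma is a variant of the known description of the members of such products (see Section 2 of \cite{dinasso}).

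\begin{lemma}\label{boxes}
A countable family $\mathcal{C}\subseteq\mathcal{P}(\omega^k)$ is contained in a member of $\Omega_k$ iff there is a box $Q$ such that $Q\subseteq_{fin^k}C$ for all $C\in\mathcal{C}$. Consequently $\NC^{k+1}=\I(\Omega_k)$, and in particular $\NC^{k+1}$ is an ideal.
\end{lemma}

\begin{proof}
Given such a box $Q=\prod_{i<k}X_i$, choose free ultrafilters $\U_i\ni X_i$. Their product contains $Q$ and, by induction on $k$, no member of $fin^k$. So it contains $\mathcal{C}$.

The converse is proved by induction. For $k=1$ take a pseudointersection. Suppose that $\mathcal{C}\subseteq\U\otimes\W\in\Omega_{k+1}$. The inductive hypothesis gives a box $Q$ such that $Q\subseteq_{fin^k}C(n)$ whenever $C\in\mathcal{C}$ and $C(n)\in\W$. The sets $\{n\mid C(n)\in\W\}$, for $C\in\mathcal{C}$, lie in $\U$, so they have a pseudointersection $X$. Then $X\times Q\subseteq_{fin^{k+1}}C$ for all $C\in\mathcal{C}$.

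For the last assertion, apply the equivalence to the families $\{A(n)\mid n\in Z\}$ with $Z$ infinite.
\end{proof}

The second count is that two of the functions $f_\alpha$ must have the same limit in $\omega+1$ along any ultrafilter. One extra coordinate is enough to express this.

\begin{theorem}\label{zfc}
$\abar(\NC^k)=\omega_1$ whenever $3\leq k<\omega$.
\end{theorem}

\begin{proof}
Take the functions of Lemma \ref{independent}. For $\alpha<\beta<\omega_1$ define
$$E_{\alpha\beta}:=\{x\in\omega^{k-1}\mid\min(x_0,f_\alpha(x_1))=\min(x_0,f_\beta(x_1))\}.$$
Take $\W=\U_0\otimes\cdots\otimes\U_{k-2}\in\Omega_{k-1}$. Let $g(\alpha)$ be the $i<\omega$ such that $f_\alpha^{-1}\{i\}\in\U_1$, and let $g(\alpha):=\omega$ if there is none. For each $n$, the equality $\min(n,f_\alpha(m))=\min(n,g(\alpha))$ holds for $\U_1$-almost all $m$. Since $\U_0$ is free,
\begin{align*}
E_{\alpha\beta}\in\W&\iff\{n\mid\min(n,g(\alpha))=\min(n,g(\beta))\}\in\U_0\\
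&\iff g(\alpha)=g(\beta).
\end{align*}

List the pairs $\alpha<\beta<\omega_1$ in order type $\omega_1$, and consider Lemma \ref{first} for $\Omega_{k-1}$ and the resulting sequence of sets $E_{\alpha\beta}$. No function $g:\omega_1\to\omega+1$ is injective, so $\rho$ is defined on all of $\Omega_{k-1}$ and the lemma applies.

Given $\delta<\omega_1$, choose $h:\omega_1\to\omega$ injective on the countably many ordinals which occur in the first $\delta$ pairs. Take $\W$ with $\U_1\supseteq\mathcal{C}_h$. Then $g=h$, so $\rho(\W)\geq\delta$. Hence $|\operatorname{ran}\rho|=\omega_1$, and we get a partition of this size modulo $\I(\Omega_{k-1})=\NC^k$.
\end{proof}

This completes the proof of Theorem \ref{main}. The formula for alternating infima and suprema in Theorem 3.7 of \cite{jardon} was not needed, but it also follows quickly from Lemma \ref{boxes}, and we finish with its proof.

\begin{proposition}[Jard\'on Santos]
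Take $1\leq j<k$, indices $l_0<\cdots<l_{j-1}<k-1$ and sets $A_{\bar\imath}\subseteq\omega$, for $\bar\imath=(i_0,\ldots,i_{j-1})\in\omega^j$. Then
$$B:=\Big\{x\in\omega^k\ \Big|\ x_{k-1}\in\bigcap_{i_0\leq x_{l_0}}\ \bigcup_{i_1\leq x_{l_1}}\cdots A_{\bar\imath}\Big\}$$
represents $\bigwedge_{i_0<\omega}\bigvee_{i_1<\omega}\cdots\,\omega^{k-1}\times A_{\bar\imath}$ in $\mathcal{P}(\omega^k)/\NC^k$. The same holds for any other pattern of intersections and unions.
\end{proposition}

\begin{proof}
For $A\subseteq\omega^k$ put $\widehat A:=\{\W\in\Omega_k\mid A\in\W\}$. A subset of $\omega$ is infinite iff it lies in a free ultrafilter, so Lemma \ref{boxes} gives that $A\in\NC^k$ iff $\widehat A=\emptyset$. Thus $A\mapsto\widehat A$ embeds the quotient in $\mathcal{P}(\Omega_k)$. In particular, if $\widehat A$ is the union (intersection) of sets $\widehat{D}_n$, then $A$ is the supremum (infimum) of the $D_n$. By induction on $j$ it therefore suffices to prove, for every pattern of quantifiers, that
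$$B\in\U_0\otimes\cdots\otimes\U_{k-1}\iff\forall i_0\,\exists i_1\cdots\ A_{\bar\imath}\in\U_{k-1}.$$
Write $(\U x)$ for ``for $\U$-almost all $x$''. The left side reads
$$(\U_0x_0)\cdots(\U_{k-1}x_{k-1})\ \forall i_0\leq x_{l_0}\ \exists i_1\leq x_{l_1}\cdots\ x_{k-1}\in A_{\bar\imath}.$$
An ultrafilter quantifier commutes with finite conjunctions and disjunctions. Move $(\U_{k-1}x_{k-1})$ all the way in, where it produces $A_{\bar\imath}\in\U_{k-1}$, and delete the quantifiers whose variables do not occur. Then, for $r=j-1,\ldots,0$, move $(\U_{l_r}x_{l_r})$ next to the quantifier bounded by $x_{l_r}$. For a free $\U$, and in front of a formula without $x$, the prefix $(\U x)\,\forall i\leq x$ is equivalent to $\forall i$, and $(\U x)\,\exists i\leq x$ is equivalent to $\exists i$. This yields the right side.
\end{proof}

\end{document}
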